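\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\elle}[1]{L^{#1}(\Omega)}
\newcommand{\sob}[1]{W^{1,#1}_{0}(\Omega)}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\un}{u_{n}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{lemma}[theo]{\sc Lemma}
\newtheorem{cor}[theo]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{\sc Example}
\newtheorem{ohss}[theo]{\sc Remark}

\begin{document}

\title[Optimal data for degenerate elliptic problems]{The optimal class of data
for $W^{1,1}_0(\Omega)$ solutions of nonlinear degenerate elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an elliptic equation with degenerate coercivity and a term of order zero,
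we find the largest rearrangement invariant solid cone of data whose solutions
belong to $W^{1,1}_0(\Omega)$, for every rate of degeneracy $\gamma>0$. It
coincides with the space $L^{\frac{\gamma+2}{2}}(\Omega)$ of Boccardo, Croce
and Orsina if $\frac{2}{N-1}<\gamma\le N-2$, and is strictly larger otherwise.
The condition is necessary for each operator and each domain. The
characterization is proved for operators of $p$-Laplacian type and for all the
spaces $W^{1,q}_0(\Omega)$, $1\le q\le p$.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{P}
\begin{cases}
\displaystyle-\dive\bigg(\frac{a(x,\nabla u)}{(1+|u|)^{\gamma(p-1)}}\bigg)+u=f
&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\erre^N$ is open and bounded, $N>2$,
$\frac{N}{N-1}\le p<N$, $\gamma>0$ and $f\in\elle1$. The Carath\'eodory
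function $a:\Omega\times\erre^N\to\erre^N$ satisfies, for some
$\alpha,\beta>0$, almost every $x$ and all $\xi\ne\xi'$,
\begin{gather}
a(x,\xi)\cdot\xi\ge\alpha|\xi|^p,\qquad |a(x,\xi)|\le\beta|\xi|^{p-1},
\label{ell}\\
[a(x,\xi)-a(x,\xi')]\cdot(\xi-\xi')>0.\label{monot}
\end{gather}
Problem \eqref{P} has exactly one solution obtained by approximation, which we
call $S(f)$; its construction is recalled in Section 2. We ask how large $f$
may be if $S(f)$ is to belong to $\sob1$, or to $\sob q$.

For $p=2$ the following sufficient conditions are known; in i) and iii) the
function $a$ is linear in $\xi$. Set $m_0=\frac{N}{N+1-\gamma(N-1)}$ for
$\gamma\le1$.
\begin{enumerate}
\item[i)] If $1<q\le2$ and $f\in\elle{q(\gamma+2)/2}$, there is a solution in
$\sob q$. If $\gamma>1$ and $f\in\elle\ell$ with $\ell>\gamma\frac N2$, there
is a bounded solution (Boccardo and Brezis \cite{bb}, Croce \cite{croce}).
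\item[ii)] If $f\in\elle{\frac{\gamma+2}2}$, there is a distributional
solution in $\sob1$. This is the main theorem of Boccardo, Croce and Orsina
\cite{bco}, who also state a version for $p\neq2$.
\item[iii)] Without the term of order zero, there is a solution in $\sob1$ if
$\frac1{N-1}<\gamma<1$ and $f\in\elle{m_0}$, or if $\gamma=\frac1{N-1}$ and
$f\log(1+|f|)\in\elle1$ (Boccardo and Croce \cite{bc}). These are borderline
cases of \cite{bdo}; see also \cite{abfot}, \cite{aft}, \cite{do}.
\end{enumerate}

We know of no earlier result deciding whether ii) is sharp. Radial powers
suggest that it is not for large $\gamma$: if $\ell>\frac2\gamma$, the datum
corresponding to $u=|x|^{-\ell}-1$ (with $a(x,\xi)=\xi$) behaves like
$|x|^{-\ell}$, and $\nabla u$ is integrable as soon as this datum is in
$L^{\frac N{N-1}}$. We shall see that the worst data oscillate.

Let $f^*(s)=\inf\{t\ge0:|\{|f|>t\}|\le s\}$ and
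$f^{**}(s)=\frac1s\int_0^sf^*$. We fix $1\le q\le p$ and set
\[
\kappa=1+(\gamma-1)(p-1),\qquad
m=q\,\frac{\gamma(p-1)+2}{p}=q\,\frac{p+\kappa}{p}.
\]
If $p=2$ and $q=1$, then $\kappa=\gamma$ and $m=\frac{\gamma+2}2$. Let $Y$ be
the set of all $f\in\elle1$ such that
\begin{align*}
&\int_0^{|\Omega|}\big[s^{\frac pN}f^{**}(s)\big]^{\frac q{1-\kappa}}
s^{-\frac qN}\,ds<\infty&&\text{if }\gamma<1,\\
&\lim_{s\to0}\frac1{|\log s|}\int_s^{|\Omega|}
\big[t^{\frac pN}f^*(t)\big]^{\frac1{p-1}}\frac{dt}t=0&&\text{if }\gamma=1,\\
&\liminf_{s\to0}f^*(s)^{\gamma-1}\int_0^s
\big[t^{\frac pN}f^*(t)\big]^{\frac1{p-1}}\frac{dt}t=0&&\text{if }\gamma>1.
\end{align*}

\begin{theo}\label{main}
Fix $\Omega$ and $a$ as above. For $f\in\elle1$, the following are equivalent:
\begin{enumerate}
\item[a)] $S(g)\in\sob q$ for every $g$ such that $g^*\le\lambda f^*$ for some
$\lambda>0$;
\item[b)] $f\in\elle m\cup Y$.
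\end{enumerate}
\end{theo}

In the setting of ii) the class is as follows.

\begin{cor}\label{table}
Let $p=2$ and $q=1$. The functions $f\in\elle1$ with property {\rm a)} are:
\begin{enumerate}
\item[1)] if $\gamma<\frac1{N-1}$, all of them;
\item[2)] if $\gamma=\frac1{N-1}$, those with
$\int_0^{|\Omega|}\big(\int_0^sf^*\big)^{\frac{N-1}{N-2}}\frac{ds}s<\infty$;
\item[3)] if $\frac1{N-1}<\gamma\le\frac2{N-1}$ and $\gamma<1$, those in the
Lorentz space $L^{m_0,\frac1{1-\gamma}}(\Omega)$;
\item[4)] if $N=3$ and $\gamma=1$, those with
$\int_s^{|\Omega|}t^{-\frac13}f^*(t)\,dt=o(|\log s|)$ as $s\to0$;
\item[5)] if $\frac2{N-1}<\gamma\le N-2$, those in $\elle{\frac{\gamma+2}2}$;
\item[6)] if $\gamma>N-2$, those in $\elle{\frac{\gamma+2}2}$ together with
those such that
\[
\liminf_{s\to0}f^*(s)^{\gamma-1}\int_0^st^{\frac2N-1}f^*(t)\,dt=0.
\]
\end{enumerate}
\end{cor}

\begin{proof}
For $\gamma<1$ the integral defining $Y$ is
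$\int_0^{|\Omega|}[s^{1/m_0}f^{**}]^{\frac1{1-\gamma}}\frac{ds}s$. Moreover
$m_0<\frac1{1-\gamma}$; $m_0<1$ if and only if $\gamma<\frac1{N-1}$; and
$m_0\le m$ if and only if $\gamma\le\frac2{N-1}$. This gives 1), 2), 3), and
5) for $\gamma<1$. In case 4), $f\in\elle{3/2}$ implies $f^*(s)=o(s^{-2/3})$,
so $f\in Y$. In case 5) with $\gamma=1$ we have $m<\frac N2$, and $f\in Y$
implies $f^*(s)=O(s^{-2/N}|\log s|)$. In case 5) with $\gamma>1$ we have
$m\le\frac N2$ and $Y\subset L^{N/2,1}(\Omega)$. In both, $Y\subset\elle m$.
Finally, 6) is b) itself.
\end{proof}

Except in case 5), which is void if $N=3$, the class is strictly larger than
$\elle{\frac{\gamma+2}2}$. In cases 2) and 3) it is also strictly larger than
the class in iii).

\begin{example}\label{ex}
Let $p=2$, $q=1$. In case 2) one can take $f^*(s)=s^{-1}|\log s|^{-2}$ for
small $s$, so that $f\log(1+|f|)\notin\elle1$. In cases 3) and 4) one can take
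$f^*(s)=(s|\log s|)^{-1/m_0}$ for small $s$, so that $f\notin\elle{m_0}$.

Now let $\gamma>1$, $\ell>\frac N2$ and $\tau_n=|\Omega|\exp(-n!)$. Let
$f^*=\tau_n^{-1/\ell}$ on $[\tau_{n+1},\tau_n)$ for $n\geq1$, and $f^*=0$
elsewhere. Then $f\notin\elle\ell$. However $f\in Y$, since at $s=\tau_{n+1}$
the quantity in 6) is at most
$C\tau_n^{-(\gamma-1)/\ell}\tau_{n+1}^{2/N-1/\ell}$, which tends to zero. In
case 6) we may choose $\ell=m$.
\end{example}

\begin{ohss}
Let $p=2$, $q=1$ and $\gamma\ge\frac2{N-1}$. If $f^*(s)=s^{-1/m}$, then
$f\notin\elle m\cup Y$. Hence the exponent $\frac{\gamma+2}2$ in ii) cannot be
lowered, and the Lebesgue space cannot be replaced by the Marcinkiewicz space
with the same exponent.

In case 6) the optimal class is not a vector space. Indeed, if $x_0\in\Omega$,
then $|x-x_0|^{-2/\gamma}\in\elle m\setminus Y$, and so
$|f|+|x-x_0|^{-2/\gamma}\notin\elle m\cup Y$ for every $f\notin\elle m$.
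\end{ohss}

The proof of Theorem \ref{main} has two parts:
\begin{enumerate}
\item[A.] in Section 2 we show that b) implies a), and that the solutions are
distributional ones;
\item[B.] in Section 4 we show that a) implies b), by means of the local
estimates from below of Section 3.
\end{enumerate}

\begin{ohss}
The inequality $p\ge\frac N{N-1}$ is used only once, in part B, when $\gamma>1$
and $m=\frac Np$. Everything else holds for $1<p<N$.
\end{ohss}

\section{Existence of a $W^{1,q}_0(\Omega)$ solution}

If $f\in\elle m\cup Y$ and $g^*\le\lambda f^*$, then $g\in\elle m\cup Y$. Thus
part A reduces to the next statement.

\begin{theo}\label{ex-theo}
Let $f\in\elle1$ belong to $\elle m\cup Y$. Then $u=S(f)$ belongs to $\sob q$,
the field $a(x,\nabla u)(1+|u|)^{-\gamma(p-1)}$ is integrable, and
\begin{equation}\label{distr}
\io\frac{a(x,\nabla u)\cdot\nabla\vp}{(1+|u|)^{\gamma(p-1)}}+\io u\vp=\io f\vp
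\end{equation}
for every $\vp\in W^{1,\infty}(\Omega)\cap\sob p$. If $\gamma>1$ and $f\in Y$,
then $u\in\sob p\cap\elle\infty$.
\end{theo}

\begin{ohss}
If $p=2$ and $\gamma>1$, then $Y$ contains every $f$ with
$f^*(s)=o(s^{-\frac2{\gamma N}})$. So the boundedness result in i) extends to
the endpoint $\ell=\gamma\frac N2$, and also to the step functions of Example
\ref{ex}.
\end{ohss}

We write $C$ and $c$ for positive constants independent of the indices of the
sequences involved, and we set
\[
T_k(t)=\max(-k,\min(t,k)),\qquad\Phi(t)=\int_0^t\frac{ds}{(1+|s|)^\gamma}.
\]

We first construct $S$, following \cite[Sections 2 and 3]{bco}. Let
$g\in\elle\infty$ and $M=\|g\|_\infty+1$. Replace the unknown by its truncation
at height $M$, both in the denominator and in the term of order zero. The
resulting problem with datum $g$ has a solution $v\in\sob p$ by the
Leray--Lions theorem \cite{ll}. The test function $(|v|-\|g\|_\infty)_+\sgn v$
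gives $|v|\le\|g\|_\infty$, so $v$ is a bounded weak solution of \eqref{P} with
datum $g$.

Let $v_1,v_2$ be such solutions, with data $g_1,g_2$. We test the difference of
the equations with $\frac1\delta T_\delta((v_1-v_2)_+)$. By \eqref{monot}, the
principal part is at least
\[
-\gamma(p-1)\int_{\{0<v_1-v_2<\delta\}}|a(x,\nabla v_2)|\,|\nabla(v_1-v_2)|,
\]
which tends to zero with $\delta$. Hence
$\io(v_1-v_2)_+\le\io(g_1-g_2)_+$. Therefore $g\mapsto v$ extends uniquely to
an order preserving contraction $S$ of $\elle1$, with $S(0)=0$.

Let $u=S(f)$ and $\un=S(T_n(f))$, so that $\un\to u$ in $\elle1$. By
\eqref{ell}, the field $\sigma_n=a(x,\nabla\un)(1+|\un|)^{-\gamma(p-1)}$
satisfies
\begin{equation}\label{flux}
\sigma_n\cdot\nabla\Phi(\un)\ge\alpha|\nabla\Phi(\un)|^p,\qquad
|\sigma_n|\le\beta|\nabla\Phi(\un)|^{p-1}.
\end{equation}

\begin{lemma}\label{stime}
We have $\un^{**}\le f^{**}$ and, for $0\le k<l$,
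\begin{align}
\alpha\int_{\{k<|\un|<l\}}|\nabla\Phi(\un)|^p
&\le(\Phi(l)-\Phi(k))\int_{\{|\un|>k\}}(|f|-k)_+,\label{bb}\\
\alpha\int_{\{k<|\un|<l\}}|\nabla\un|^p
&\le(1+l)^{\gamma(p-1)+1}\int_{\{|\un|>k\}}|f|.\label{cc}
\end{align}
\end{lemma}

\begin{proof}
Let $\psi$ be Lipschitz, nondecreasing and zero on $[0,k]$. The test function
$\psi(|\un|)\sgn\un$ gives
\[
0\le\io\psi'(|\un|)\,\sigma_n\cdot\nabla\un\le\io(|f|-|\un|)\,\psi(|\un|).
\]
The choices $\psi(t)=T_{\Phi(l)-\Phi(k)}((\Phi(t)-\Phi(k))_+)$ and
$\psi(t)=T_{l-k}((t-k)_+)$ yield \eqref{bb} and \eqref{cc}. Letting $\psi$
increase to $\chi_{(k,\infty)}$ we get $\io(|\un|-k)_+\le\io(|f|-k)_+$. This
implies $\un^{**}\le f^{**}$, because
$sf^{**}(s)=\min_{k\ge0}\big[ks+\io(|f|-k)_+\big]$.
\end{proof}

In particular $u^{**}\le f^{**}$, so that $u\in\elle m$ whenever $f\in\elle m$.

We now put the conditions on $f$ in a discrete form, which will also be used in
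Section 4. Let $B_j$ be the ball with center $0$ and radius $r_j=2^{-j}r_0$,
and let $s_j=|B_j|$, where $r_0$ is such that $s_0=|\Omega|$. Set
\[
k_j=f^*(s_j),\quad F_j=f^{**}(s_j),\quad
e_j=(r_j^pk_j)^{\frac1{p-1}},\quad d_j=(r_j^pF_j)^{\frac1{p-1}}.
\]
Since $f^*$ is monotone, $f\in\elle m$ if and only if $\sum r_j^Nk_j^m<\infty$.
Also, $F_j\le F_{j+1}\le2^NF_j$ and
\[
c\,e_j\le\int_{s_{j+1}}^{s_j}\big[t^{\frac pN}f^*(t)\big]^{\frac1{p-1}}
\frac{dt}t\le C\,e_{j+1}.
\]
Hence $f\in Y$ if and only if
\begin{equation}\label{Y}
\begin{cases}
\sum_jr_j^{N-q}d_j^{\,q/(1-\gamma)}<\infty&\text{if }\gamma<1,\\[2pt]
\sum_{i\le j}e_i=o(j)&\text{if }\gamma=1,\\[2pt]
\liminf_jk_j^{\gamma-1}\sum_{i>j}e_i=0&\text{if }\gamma>1.
\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{Fk}
s_jF_j\le2^N\sum_{i>j}s_ik_i,
\end{equation}
that is, $d_j^{p-1}\le2^N\sum_{i>j}2^{-(N-p)(i-j)}e_i^{p-1}$. With
$\nu=\frac{N-p}{2(p-1)}$ this gives
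\begin{equation}\label{de}
d_j\le C\sup_{i>j}2^{-\nu(i-j)}e_i\le C\sum_{i>j}2^{-\nu(i-j)}e_i .
\end{equation}

\begin{ohss}\label{triv}
If $1-\kappa\ge q$, then $Y=\elle1$. Indeed, in this case $\gamma<1$, $q<p$,
and $d_j^{\,q/(1-\gamma)}=(r_j^pF_j)^{q/(1-\kappa)}\le Cr_j^{p-N}$. This
applies if $m\le1$, since then $1-\kappa\ge1+\frac pq(q-1)\ge q$.
\end{ohss}

The proof of the next lemma is a discrete version of the level set method of
Talenti \cite{t}, which was applied to degenerate coercivity in \cite{aft} and
\cite{abfot}.

\begin{lemma}\label{bound}
Under the assumptions of Theorem \ref{ex-theo}, $\{\un\}$ is bounded in
$\sob q$. If $\gamma>1$ and $f\in Y$, it is bounded in
$\sob p\cap\elle\infty$.
\end{lemma}

\begin{proof}
We may assume $f\not\equiv0$. Fix $n$ and $k\ge0$, and let
$t_j=\max\{k,\un^*(s_j)\}$. Then $t_0=k$, the sequence $t_j$ increases to
$\max\{k,\|\un\|_\infty\}$, and $|\{|\un|>t_j\}|\le s_j$. Let $h=(|f|-k)_+$,
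and let $d_j(h)$, $e_j(h)$ be the sequences defined above with $h$ in place of
$f$.

If $\delta=\Phi(t_{j+1})-\Phi(t_j)>0$, then
$T_\delta((\Phi(|\un|)-\Phi(t_j))_+)$ equals $\delta$ on a set of measure at
least $s_{j+1}$. Sobolev's inequality and \eqref{bb} give
$\delta^ps_{j+1}^{1-p/N}\le C\delta s_jh^{**}(s_j)$. Therefore
\begin{equation}\label{incr}
\Phi(t_{j+1})-\Phi(t_j)\le C\,d_j(h),\qquad C=C(N,p,\alpha).
\end{equation}

Let $\gamma>1$ and $f\in Y$, and take $k=k_l$. Then $e_i(h)=0$ for $i\le l$ and
$e_i(h)\le e_i$ for $i>l$. Summing \eqref{incr} and using \eqref{de} for $h$,
we find
\[
\Phi(\|\un\|_\infty)\le\Phi(k_l)+C\sum_{i>l}e_i .
\]
Since $\Phi(\infty)-\Phi(k_l)=\frac{(1+k_l)^{1-\gamma}}{\gamma-1}$, by
\eqref{Y} we can choose $l$ so that the right hand side is less than
$\Phi(\infty)$. Thus $\{\un\}$ is bounded in $\elle\infty$, and then in
$\sob p$ by \eqref{cc}.

In the other cases take $k=0$. Since $\nabla\un=0$ almost everywhere on each
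level set of $|\un|$, H\"older's inequality and \eqref{cc} on the sets
$\{t_j<|\un|<t_{j+1}\}$ give
\begin{equation}\label{master}
\io|\nabla\un|^q\le
C\sum_jr_j^N\big[(1+t_{j+1})^{\gamma(p-1)+1}F_j\big]^{\frac qp}.
\end{equation}
By Lemma \ref{stime}, $t_{j+1}\le F_{j+1}\le2^NF_j$, so the sum is at most
$C\sum r_j^N(1+F_j)^m$. If $f\in\elle m$ and $m>1$, this is finite by Hardy's
inequality for $f^{**}$.

By Remark \ref{triv}, there remains the case $f\in Y$, $\gamma\le1$. Let
$D_j=1+\sum_{i\le j}d_i$. Then $F_j\le r_j^{-p}D_j^{p-1}$, and
$\Phi(t_{j+1})\le CD_j$ by \eqref{incr}.

If $\gamma<1$, then $1+t_{j+1}\le CD_j^{1/(1-\gamma)}$, and the sum in
\eqref{master} is at most $C\sum r_j^{N-q}D_j^\rho$, with
$\rho=\frac q{1-\gamma}>1$. This is finite by \eqref{Y} and Young's convolution
inequality, because
\[
r_j^{\frac{N-q}\rho}\sum_{i\le j}d_i
=\sum_{i\le j}2^{-(j-i)\frac{N-q}\rho}\,r_i^{\frac{N-q}\rho}d_i .
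\]

If $\gamma=1$, then \eqref{de} and \eqref{Y} give
\[
D_j\le1+C\sum_{l\ge1}2^{-\nu l}\sum_{i\le j+l}e_i=o(j).
\]
Since $1+t_{j+1}\le\exp(CD_j)$, the $j$-th term in \eqref{master} is at most
$r_j^{N-q}\exp(o(j))$, uniformly in $n$. The series converges because $q<N$.
\end{proof}

To pass to the limit we use the argument of \cite{bm}. If
$T_k(u)\in\sob p$ for all $k$, then $\nabla u$ denotes, as in \cite{six}, the
function which equals $\nabla T_k(u)$ on $\{|u|\le k\}$.

\begin{lemma}\label{conv}
Let $f\in\elle1$. Then $T_k(u)\in\sob p$ for every $k>0$. Along a subsequence,
$\nabla\un\to\nabla u$ almost everywhere and
$\sigma_n\to a(x,\nabla u)(1+|u|)^{-\gamma(p-1)}$ in $(\elle1)^N$.
\end{lemma}

\begin{proof}
By \eqref{cc}, $T_k(\un)\rightharpoonup T_k(u)$ in $\sob p$. For $0<\delta<1$
we use the test function
\[
T_\delta(\un-T_k(u))=T_\delta(T_{k+1}(\un)-T_k(u)).
\]
It converges weakly in $\sob p$ to $T_\delta(u-T_k(u))$, whose gradient
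vanishes on $\{|u|\le k\}$. On the other hand,
$a(x,\nabla T_k(u))(1+|\un|)^{-\gamma(p-1)}$ converges strongly in $L^{p'}$ to
a field which vanishes on $\{|u|>k\}$. Setting
\[
H_n=[a(x,\nabla\un)-a(x,\nabla u)]\cdot(\nabla\un-\nabla u)\ge0,
\]
we thus obtain from \eqref{monot}
\[
\limsup_{n\to\infty}\int_{\{|u|\le k,\ |\un-u|<\delta\}}H_n
\le2\delta(2+k)^{\gamma(p-1)}\|f\|_1 .
\]
As $\delta$ and $k$ are arbitrary, $H_n\to0$ in measure. Along a subsequence,
$H_n\to0$ and $\un\to u$ almost everywhere. For almost every $x$, the sequence
$\nabla\un(x)$ is then bounded by \eqref{ell}, and its only limit point is
$\nabla u(x)$ by \eqref{monot}.

By \eqref{bb}, $\io|\nabla T_k(\Phi(\un))|^p\le Ck$ for all $k>0$. The
inequalities of Chebyshev and Sobolev give
\[
|\{|\nabla\Phi(\un)|>t\}|\le Ckt^{-p}+Ck^{-\frac{N(p-1)}{N-p}}.
\]
Choosing $k=t^{\frac{N-p}{N-1}}$ and using \eqref{flux}, we get
$|\{|\sigma_n|>t\}|\le Ct^{-\frac N{N-1}}$. So $\{\sigma_n\}$ is
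equi-integrable, and Vitali's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex-theo}]
By Lemmas \ref{bound} and \ref{conv} and Fatou's lemma,
$\nabla u\in(\elle q)^N$. Hence $T_k(u)$ is a Cauchy family in $\sob q$ as
$k\to\infty$, and $u\in\sob q$. Lemma \ref{conv} allows us to pass to the limit
in the equation for $\un$, which gives \eqref{distr}. The last assertion
follows from Lemma \ref{bound}.
\end{proof}

\section{Local estimates from below}

In this section $0\le g\in\elle1$ and $u=S(g)$, so that $\un=S(T_n(g))$
satisfies $0\le\un\le u$. We denote by $B(r)$ balls of radius $r$ with a common
arbitrary center, and by $\mean vB$ the mean of $v$ over $B$.

The first lemma is a dead core estimate. It is proved by a local energy method,
in the spirit of \cite{dv}.

\begin{lemma}\label{core}
There is $c_0=c_0(N,p,\alpha,\beta)>0$ with the following property. Let
$B(2r)\subset\Omega$, $t\ge0$ and $K>0$. Suppose that either
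\begin{align*}
&g\ge t+K\text{ in }B(2r)\quad\text{and}\quad z=(\Phi(t)-\Phi(u))_+,
\quad\text{or}\\
&g\le t-K\text{ in }B(2r)\quad\text{and}\quad z=(\Phi(u)-\Phi(t))_+ .
\end{align*}
If $\mean z{B(2r)}\le c_0(Kr^p)^{\frac1{p-1}}$, then $z=0$ almost everywhere in
$B(r)$.
\end{lemma}

\begin{proof}
For large $n$, $T_n(g)$ satisfies the same inequality as $g$, and
$\Phi(\un)\to\Phi(u)$ in $\elle1$. Halving $c_0$, we may therefore assume that
$g$ is bounded.

Let $r\le\rho<R\le2r$, and let $\zeta$ be a cut-off function equal to $1$ in
$B(\rho)$ and to $0$ outside $B(R)$, with $|\nabla\zeta|\le\frac1{R-\rho}$. Put
$\eta=\zeta^\theta$, where $\theta=N+1-\frac Np>1$. We test the equation with
$-z\eta^p$ in the first case and with $z\eta^p$ in the second. On
$B(2r)\cap\{z>0\}$ we have $g-u\ge K$ and $u-g\ge K$ respectively. Hence, by
\eqref{flux},
\[
\alpha\io|\nabla z|^p\eta^p+K\io z\eta^p
\le p\beta\io|\nabla z|^{p-1}\eta^{p-1}z|\nabla\eta|.
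\]
With $X=\|z\nabla\eta\|_p$ and $p^*=\frac{Np}{N-p}$, the inequalities of Young
and Sobolev give
\begin{equation}\label{cacc}
\|z\eta\|_{p^*}^p+K\io z\eta^p\le CX^p .
\end{equation}
Let $Z(R)=\int_{B(R)}z$. Since
$z\zeta^{\theta-1}=(z\eta)^{1-1/\theta}z^{1/\theta}$ and
$\frac1p=\frac{1-1/\theta}{p^*}+\frac1\theta$, H\"older's inequality and
\eqref{cacc} yield
\[
X\le\frac C{R-\rho}\,X^{1-\frac1\theta}Z(R)^{\frac1\theta}.
\]
So $X\le C(R-\rho)^{-\theta}Z(R)$ and, again by \eqref{cacc},
\[
KZ(\rho)\le C(R-\rho)^{-\theta p}Z(R)^p .
\]
Thus $Z_i=Z(r+2^{-i}r)$ satisfies
$Z_{i+1}\le CK^{-1}r^{-\theta p}2^{\theta pi}Z_i^p$. By induction,
$Z_i\le2^{-\theta pi/(p-1)}Z_0$ for all $i$, provided that
$Z_0^{p-1}\le cKr^{\theta p}$ with $c$ small. Since $\theta p=N(p-1)+p$, this
is our assumption, and we conclude that $Z(r)=0$.
\end{proof}

\begin{cor}\label{growth}
If $g\ge2K>0$ and $u\ge b\ge0$ in $B(2r)\subset\Omega$, then
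\[
\Phi(u)\ge\min\big\{\Phi(K),\ \Phi(b)+c_0(Kr^p)^{\frac1{p-1}}\big\}
\quad\text{in }B(r).
\]
\end{cor}

\begin{proof}
Apply the first case of Lemma \ref{core}, with $t\in[0,K]$ such that $\Phi(t)$
equals the minimum.
\end{proof}

Next we show that, where $u\ge K$, a jump of $g$ of size $2K$ forces $u$ to
oscillate already at the scale $K^{-\kappa/p}$.

\begin{lemma}\label{osc}
Let $B=B(4\eps)\subset\Omega$ and $K>0$, with $K^\kappa\eps^p\ge\delta>0$.
Suppose that $u\ge K$ in $B$, and that $g$ is constant on each of two
complementary half balls of $B$, the two values differing by $2K$. Then
\[
\mean{|u-\mean uB|}B\ge cK,\qquad c=c(N,p,\alpha,\beta,\gamma,\delta)>0.
\]
\end{lemma}

\begin{proof}
Let $\bar u=\mean uB\ge K$. On one of the half balls $|g-\bar u|\ge K$, and
this half ball contains a ball $B'$ of radius $2\eps$. Let $0<\tau\le\frac12$
and $t=\bar u\pm\tau K$, where $\pm$ is the sign of $g-\bar u$ in $B'$. Then
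$t\ge\frac K2$ and $\pm(g-t)\ge\frac K2$ in $B'$.

Suppose that $\mean{|u-\bar u|}B\le\tau K$. Since
$\Phi'\le(K/2)^{-\gamma}$ on $[\frac K2,\infty)$,
\[
\mean{|\Phi(u)-\Phi(t)|}{B'}\le2^\gamma(2^N+1)\,\tau K^{1-\gamma}.
\]
On the other hand,
$(\frac K2\eps^p)^{\frac1{p-1}}\ge(\frac\delta2)^{\frac1{p-1}}K^{1-\gamma}$.
If $\tau$ is small, depending only on $N,p,\alpha,\beta,\gamma,\delta$, Lemma
\ref{core} gives $\pm(u-t)\ge0$ on a ball of radius $\eps$. On that ball
$|u-\bar u|\ge\tau K$. So, whether or not our supposition holds,
$\mean{|u-\bar u|}B\ge4^{-N}\tau K$.
\end{proof}

The last lemma involves the mean of $g$ instead of its infimum. The negative
power in the test function is borrowed from the usual proof of the weak Harnack
inequality.

\begin{lemma}\label{mass}
Let $0<1-\kappa<q$, $B(2r)\subset\Omega$ and
$M=\mean{(1+u)^q}{B(2r)}^{1/q}$. Then
\[
\mean g{B(r)}\le C\,(M+r^{-p}M^{1-\kappa}),\qquad
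C=C(N,p,q,\alpha,\beta,\gamma).
\]
\end{lemma}

\begin{proof}
Since $0\le\un\le u$, by monotone convergence we may assume that $g$ is
bounded. Note that $\gamma<1$. Let $\sigma=a(x,\nabla u)(1+u)^{-\gamma(p-1)}$
and
\[
L=M^{1-\gamma},\qquad V=1+\frac{\Phi(u)}L,\qquad\tau=\frac q{1-\kappa}-1>0 .
\]
By \eqref{flux}, $\sigma\cdot\nabla V\ge cL^{-1}|\sigma|^{p'}$. The mean over
$B(2r)$ of $V^{(1+\tau)(p-1)}=V^{q/(1-\gamma)}$ is at most $C$. Let $\eta$ be a
cut-off function between $B(r)$ and $B(2r)$, with $|\nabla\eta|\le\frac1r$. The
test function $\eta^p(1+V^{-\tau})$ and Young's inequality give
\begin{align*}
\io g\eta^p&\le2\io u\eta^p+2p\io\eta^{p-1}|\sigma||\nabla\eta|
-\frac cL\io\eta^pV^{-1-\tau}|\sigma|^{p'}\\
&\le2\io u\eta^p+CL^{p-1}\io V^{(1+\tau)(p-1)}|\nabla\eta|^p .
\end{align*}
Since $L^{p-1}=M^{1-\kappa}$, the result follows.
\end{proof}

\section{A non existence result}

The following theorem completes the proof of Theorem \ref{main}.

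\begin{theo}\label{non}
Let $f\in\elle1$, $f\notin\elle m\cup Y$. Then there are $\lambda\ge1$ and
$g\ge0$, with $g^*\le4\lambda f^*$, such that
$S(g)\notin W^{1,q}_{\rm loc}(\Omega)$.
\end{theo}

\begin{ohss}
If $p=2$, $a(x,\xi)=\xi$ and $\Omega$ is smooth, then the problem with datum
$g$ has no distributional solution at all in $\sob q$. Indeed, let $v\in\sob1$
be a distributional solution and let $\un=S(T_n(g))$. Then
$w=\Phi(v)-\Phi(\un)$ belongs to $\sob1$ and
$-\Delta w=g-T_n(g)-(v-\un)$. It is known that $\io\Delta w\,\sgn w\le0$
whenever $w\in\sob1$ and $\Delta w\in\elle1$ (see \cite{bs}). Hence
$\|v-\un\|_1\le\|g-T_n(g)\|_1$, and $v=S(g)$.
\end{ohss}

The datum will be a radial step function, with oscillations of height $k_j$ and
wavelength at most $k_j^{-\kappa/p}$ added on the annuli. We iterate Corollary
\ref{growth} on dyadic balls, as in the proof of the lower bound by Wolff
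potentials \cite{km}. At each step either $u$ reaches the size of the datum,
and then it must oscillate, or $\Phi(u)$ increases by a multiple of $e_j$.

\begin{proof}[Proof of Theorem \ref{non}]
{\sl Step 1: the datum.} We may assume $0\in\Omega$, and we use the sequences
associated with $f$ in Section 2. Since $f\notin\elle m$, we have
$k_j\to\infty$ and
\begin{equation}\label{div}
\sum_jx_j=\infty,\qquad\text{where }x_j=r_j^Nk_j^m=r_j^{N-pm}e_j^{m(p-1)}.
\end{equation}
Fix $j_0\ge1$ with $\overline{B_{j_0}}\subset\Omega$ and $k_{j_0}\ge1$. Since
\eqref{Y} fails, if $\gamma\ge1$ there is $\delta_0>0$ such that, after
increasing $j_0$,
\begin{align}
&\sum_{j\le n}e_j\ge3\delta_0n\quad\text{for infinitely many }n
&&\text{if }\gamma=1,\label{no1}\\
&\sum_{i>j}e_i\ge2\delta_0k_j^{1-\gamma}\quad\text{for all }j\ge j_0
&&\text{if }\gamma>1.\label{no2}
\end{align}
Put $\Lambda=c_0(2^{-p}\lambda)^{\frac1{p-1}}$. We take $\lambda=1$ if
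$\gamma<1$. Otherwise we take $\lambda\ge1$ so large that
\begin{equation}\label{lambda}
\begin{cases}
\Lambda\delta_0\ge N\log2&\text{if }\gamma=1,\\
(\gamma-1)\Lambda\min\{\delta_0,e_{j_0}\}\ge1&\text{if }\gamma>1.
\end{cases}
\end{equation}

For $j\ge j_0$ let $A_j=B_j\setminus B_{j+1}$ and
$\eps_j=\min\{\frac{r_j}{32},k_j^{-\kappa/p}\}$. The annulus $A_{j+1}$ has
width $\frac{r_j}4\ge8\eps_j$. So it contains a family $\mathcal F_j$ of
disjoint balls of radius $4\eps_j$, of total measure at least $c(N)r_j^N$. Let
$E_j$ be the union of one half of each of these balls, and define
\[
g=2\lambda\sum_{j\ge j_0}k_j\,(\chi_{A_j}+\chi_{E_j}),\qquad u=S(g).
\]
Then $g\ge2\lambda k_j$ in $B_j$ and $g\le4\lambda k_j$ in $A_j$. The symmetric
decreasing rearrangement of $f$ is at least $k_j$ in $A_j$, so
$g^*\le4\lambda f^*$. We assume that $u\in W^{1,q}(B_{j_0})$ and derive a
contradiction.

\smallskip
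{\sl Step 2: the alternative.} Let $b_j$ be the essential infimum of $u$ on
$B_j$; this sequence is nondecreasing. Set
\[
J=\{j\ge j_0:b_{j+1}\ge\lambda k_j\},\qquad
I=\{j\ge j_0:b_{j+1}<\lambda k_j\}.
\]
Corollary \ref{growth}, with $K=\lambda k_j$ and $r=r_{j+1}$, gives
\begin{equation}\label{I}
\Lambda e_j\le\Phi(b_{j+1})-\Phi(b_j)\qquad\text{for }j\in I.
\end{equation}
For $0<\delta<1$ let $J_\delta=\{j\in J:k_j^\kappa r_j^p\ge\delta\}$. If
$j\in J_\delta$, then
$(\lambda k_j)^\kappa\eps_j^p\ge\lambda^\kappa32^{-p}\delta$. So Lemma
\ref{osc} applies, with $K=\lambda k_j$, to every $B\in\mathcal F_j$. By
Poincar\'e's inequality,
\[
\mean{|\nabla u|^q}B\ge c\,(k_j/\eps_j)^q\ge c\,k_j^m .
\]
Summing over these disjoint balls, we obtain
\begin{equation}\label{J}
\sum_{j\in J_\delta}x_j<\infty\qquad\text{for every }\delta\in(0,1).
\end{equation}
This has two consequences.
\begin{enumerate}
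\item[(H1)] If $\kappa>0$ and some $J_\delta$ is infinite, then $pm<N\kappa$.
Indeed, $x_j\ge\delta^{m/\kappa}r_j^{N-pm/\kappa}$ for $j\in J_\delta$.
\item[(H2)] If $pm<N\kappa$, then $\sum x_j$ converges over any set of indices
on which $k_j^\kappa r_j^p$ is bounded, because there
$x_j\le Cr_j^{N-pm/\kappa}$. Hence, by \eqref{J} and \eqref{div},
\[
\sum_{j\in J}x_j<\infty\qquad\text{and}\qquad\sum_{j\in I}x_j=\infty .
\]
\end{enumerate}

\smallskip
{\sl Step 3: the case $\gamma<1$.} For $j\in I$, \eqref{I} gives
$\Lambda e_j\le\Phi(k_j)\le Ck_j^{1-\gamma}$, that is,
$k_j^\kappa r_j^p\le C$. If $pm<N\kappa$, this contradicts (H2).

So let $pm\ge N\kappa$, which means $(N-q)\kappa\le pq$. Since $f\notin Y$,
Remark \ref{triv} shows that $1-\kappa<q$. Let
$M_j=\mean{(1+u)^q}{B_j}^{1/q}$. As $q<N$, Hardy's inequality in
$W^{1,q}(B_{j_0})$ gives
\begin{equation}\label{hardy}
\sum_{j\ge j_0}r_j^{N-q}M_j^q\le C\int_{B_{j_0}}\frac{(1+u)^q}{|x|^q}<\infty .
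\end{equation}
Thus $1\le M_j\le Cr_j^{1-N/q}$, and so $M_j^\kappa\le Cr_j^{-p}$, whatever the
sign of $\kappa$. By \eqref{Fk} and Lemma \ref{mass},
\[
F_j\le C\mean g{B_{j+1}}\le C(M_j+r_j^{-p}M_j^{1-\kappa})
\le Cr_j^{-p}M_j^{1-\kappa}.
\]
Hence $d_j\le CM_j^{1-\gamma}$. By \eqref{hardy} and \eqref{Y}, $f\in Y$, a
contradiction.

\smallskip
{\sl Step 4: the case $\gamma=1$.} Here $\kappa=1$ and $\Phi(t)=\log(1+t)$ for
$t\ge0$. Since $b_j\le\|u\|_1/s_j$, \eqref{I} and \eqref{lambda} give
\begin{equation}\label{log}
\sum_{j\in I,\ j\le n}e_j\le\frac{\log(1+b_{n+1})}\Lambda\le\delta_0n+C .
\end{equation}
If $\delta\le\delta_0^{p-1}$, then $e_j\le\delta_0$ for
$j\in J\setminus J_\delta$. By \eqref{no1} and \eqref{log}, $J_\delta$ is then
infinite, and (H1) yields $pm<N$. But \eqref{log} also gives $e_j\le Cj$ for
$j\in I$, so that
\[
\sum_{j\in I}x_j\le C\sum_jr_j^{N-pm}j^{m(p-1)}<\infty .
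\]
This contradicts (H2).

\smallskip
{\sl Step 5: the case $\gamma>1$.} Now $\kappa>1$ and
$\Phi<\Phi(\infty)=\frac1{\gamma-1}$. By \eqref{lambda} and \eqref{I},
$j_0\in J$. For every $j\in J$, the same two formulas give
\[
\sum_{i\in I,\ i>j}e_i\le\frac{\Phi(\infty)-\Phi(b_{j+1})}\Lambda
\le\frac{k_j^{1-\gamma}}{(\gamma-1)\Lambda}\le\delta_0k_j^{1-\gamma}.
\]
In view of \eqref{no2}, we deduce that
\begin{equation}\label{two}
\sum_{i\in I,\ i>j}e_i\le\delta_0k_j^{1-\gamma}\le\sum_{i\in J,\ i>j}e_i
\qquad\text{for every }j\in J.
\end{equation}

If $i>j$ and $k_i^\kappa r_i^p<\delta$, then
$e_i^{p-1}\le\delta^{1/\kappa}r_i^{p(1-1/\kappa)}$ and
$r_i^p\le\delta k_j^{-\kappa}$. Summing a geometric series, we find that the
sum of $e_i$ over all such $i$ is at most
\[
C(\delta k_j^{1-\kappa})^{\frac1{p-1}}=C\delta^{\frac1{p-1}}k_j^{1-\gamma},
\qquad C=C(p,\gamma).
\]
Choose $\delta$ so that $C\delta^{\frac1{p-1}}<\delta_0$. By \eqref{two}, every
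$j\in J$ is then followed by some element of $J_\delta$. Hence $J_\delta$ is
infinite, $pm<N\kappa$ by (H1), and (H2) applies. We contradict it by showing
that $\sum_{i\in I}x_i<\infty$.

Put $\mu=m(p-1)$ and $\omega=pm-N$, so that $x_i=r_i^{-\omega}e_i^\mu$. By
\eqref{two} with $j=j_0$, we have $\sum_{i\in I}e_i<\infty$. This suffices if
$\omega<0$. It also suffices if $\omega=0$, since then
$\mu=\frac{N(p-1)}p\ge1$.

Finally, let $\omega>0$ and $i\in I$. We apply \eqref{two} to the largest
$j\in J$ with $j<i$, and obtain
\[
e_i^\mu\le\Big(\sum_{l\in J,\ l>i}e_l\Big)^\mu
\le C\sup_{l\in J,\ l>i}2^{\frac\omega2(l-i)}e_l^\mu .
\]
Therefore $x_i\le C\sum_{l\in J,\,l>i}2^{-\frac\omega2(l-i)}x_l$, and
\[
\sum_{i\in I}x_i\le C\sum_{l\in J}x_l<\infty .
\]
This contradiction completes the proof.
\end{proof}

\end{document}
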